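\documentclass{article}
\usepackage{amsthm, amssymb, amsmath, enumerate}

\theoremstyle{plain}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lem}[Tm]{Lemma}
\newtheorem{Cor}[Tm]{Corollary}
\newtheorem{Prop}[Tm]{Proposition}
\newtheorem{Claim}[Tm]{Claim}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Distance labels and spanning trees\\ in finite hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We label the vertices of any $\delta$-hyperbolic graph on $n$ vertices with $O(\log^2n)$ bits so that two labels determine the distance up to an additive error of $2\delta\log_2\log_2n+O(\delta)$. This closes the gap between the bounds $\Omega(\log\log n)$ and $O(\delta\log n)$ of Gavoille and Ly, and we show that the leading constant is optimal. The error $O(\delta\log\log n)$ can also be attained inside the graph, by $O(\log^2n)$ spanning trees or by a subgraph with at most $3n$ edges. For a single spanning tree we obtain the error $O(\delta\log n)$, which Gromov obtained for trees outside the graph. The spanning trees are grown from geodesics to sparse subsets of a visual metric, following an idea of Hamann.
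\end{abstract}

\section{Introduction}

A connected graph with distance function $d$ is {\em $\delta$-hyperbolic} if
\begin{equation}\label{four}
d(u,v)+d(x,y)\le\max\{d(u,x)+d(v,y),\;d(u,y)+d(v,x)\}+2\delta
\end{equation}
for all vertices $u,v,x,y$. Gromov \cite[\S6.1]{Gromov} proved that, if the graph has $n$ vertices, then $d$ differs from some tree metric by at most $O(\delta\log n)$. Discs in tilings of the hyperbolic plane show that no single tree does better. How much of this error remains if we allow several trees, or any other short description of the graph?

In this paper we answer that question. Our graphs are finite, connected and unweighted, with $n\ge4$ vertices, and we assume $\delta\ge1$. We write $\log$ for the binary logarithm. A function $d'$ has {\em error at most $E$} if $d\le d'\le d+E$. A {\em distance labelling scheme} for a class of graphs assigns a binary string to each vertex of each graph in the class, and it computes an estimate $d'(x,y)$ from the strings of $x$ and~$y$ alone. In 2005 Gavoille and Ly proved the following.

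\begin{Tm}\label{GL}{\rm\cite{GL}}
The $\delta$-hyperbolic graphs have a distance labelling scheme with labels of $O(\log^2n)$ bits and error $O(\delta\log n)$. Already for bounded~$\delta$, labels of polylogarithmic length force an error of $\Omega(\log\log n)$, and a polylogarithmic error forces labels of $\Omega(\log^2n)$ bits.\qed
\end{Tm}

The two bounds on the error are exponentially far apart. Chepoi, Dragan, Estellon, Habib, Vax\`es and Xiang \cite{CDEHVX} later constructed labels, routing schemes and sparse subgraphs, all again with error $O(\delta\log n)$. As far as we know, the gap has remained open, and better approximations have needed a bound on some dimension of the space, as in \cite{KL,PV}. We shall prove in Section~\ref{SecLabels} that the lower bound is the right one.

\begin{Tm}\label{Labels}
For every integer $k$ with $2\le k\le\lceil\log n\rceil$, the $\delta$-hyperbolic graphs on $n$ vertices have a distance labelling scheme with labels of $O(n^{1/k}\log^2n)$ bits and error at most $2\delta\log k+6\delta$. In particular, $O(\log^2n)$ bits suffice for the error $2\delta\log\log n+O(\delta)$.
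\end{Tm}

So both lower bounds of Theorem~\ref{GL} are attained by one scheme. Unless $\delta$ is very small, the error in Theorem~\ref{Labels} is even optimal up to a summand $O(\delta)$:

\begin{Tm}\label{Lower}
There is a constant $c$ with the following property. Let $k\ge c$, $n\ge2^{ck}$ and $(\log k)^3\le\delta\le n^{1/6}$. Then every distance labelling scheme for the $\delta$-hyperbolic graphs on at most $n$ vertices with error at most $2\delta\log k-c\delta$ uses a label of at least $n^{1/k}$ bits.
\end{Tm}

Labels estimate a distance, but they do not provide a path of that length. For this we need subgraphs. Dragan and Abu-Ata \cite{DA} showed that a graph of tree-breadth $\rho$ has at most $\log n$ spanning trees that together approximate all distances with error $O(\rho\log n)$, and Bendele and Rautenbach \cite{BR} achieved this error with one spanning tree. Hyperbolic graphs have tree-breadth $O(\delta\log n)$ by~\cite{CDEHV}, so for them both results give the error $O(\delta\log^2n)$. In Section~\ref{SecTrees} we shall prove the next three theorems.

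\begin{Tm}\label{OneTree}
Every $\delta$-hyperbolic graph on $n$ vertices has a spanning tree with error $O(\delta\log n)$.
\end{Tm}

\begin{Tm}\label{ManyTrees}
Let $G$ be a $\delta$-hyperbolic graph on $n$ vertices and let $k\ge2$ be an integer. Then $G$ has $O(kn^{1/k}\log n)$ spanning trees such that for every two vertices $x,y$ one of these trees $T$ satisfies
\[d_T(x,y)\le d(x,y)+O(\delta\log k).\]
In particular, $O(\log^2n)$ spanning trees suffice for the error $O(\delta\log\log n)$.
\end{Tm}

\begin{Tm}\label{Spanner}
For every integer $k\ge2$, every $\delta$-hyperbolic graph on $n$ vertices has a spanning subgraph with at most $n+n^{1+1/k}$ edges and error $O(\delta\log k)$. In particular, $3n$ edges suffice for the error $O(\delta\log\log n)$.
\end{Tm}

Theorem~\ref{OneTree} says that, at the cost of a constant factor, Gromov's tree can be found inside the graph. Theorem~\ref{Spanner} improves the subgraphs of \cite{CDEHVX}, which have $O(\delta n)$ edges and error $O(\delta\log n)$. Neither in Theorem~\ref{ManyTrees} nor in Theorem~\ref{Spanner} can $\log\log n$ be replaced by a function of smaller order, see Proposition~\ref{BoundedDelta}.

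Our approach comes from Hamann's work on infinite graphs \cite{Hamann}. In order to represent the boundary of a hyperbolic graph by a spanning tree, he takes finer and finer nets in a visual metric and attaches rays to the net points where they first meet the tree built so far. Finite Assouad dimension of the boundary then limits the number of rays that compete for one boundary point. We put the visual metric on the vertices themselves and, having no bound on its dimension, choose our nets by counting the vertices in balls. The reason for the gain is that losing a factor $k$ in a visual metric costs only a summand $O(\delta\log k)$ in the graph. The counting arguments, collected in Section~\ref{SecNets}, are adapted from the theory of general finite metric spaces \cite{Bourgain,CDG,Matousek,TZ}.

\section{Hyperbolic graphs}\label{SecHyp}

Let $G=(V,E)$ be $\delta$-hyperbolic. We fix a root $o$ and call $|x|:=d(o,x)$ the {\em level} of~$x$. The {\em Gromov product} of two vertices is
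\[(x,y):=\tfrac12\bigl(|x|+|y|-d(x,y)\bigr).\]
If one of the four vertices in (\ref{four}) is $o$, that inequality reads
\begin{equation}\label{three}
(x,z)\ge\min\{(x,y),(y,z)\}-\delta.
\end{equation}
We also fix a breadth-first search tree $B$ rooted at~$o$. Let $R_x$ be the path in $B$ from $o$ to~$x$ and, for an integer $t$ with $0\le t\le|x|$, let $x[t]$ be its vertex of level~$t$. The following consequences of the triangle inequality will be used without comment:
\[|x|-d(x,y)\le(x,y)\le|x|,\qquad|(x,y)-(x,z)|\le d(y,z),\]
\[(x[t],x)=t,\qquad(x[t],y)\le(x,y).\]

The first proposition is standard, compare \cite{Gromov}.

\begin{Prop}\label{Chain}
\begin{enumerate}[(i)]
\item For all vertices $z_0,\ldots,z_m$ with $m\ge1$ we have
\[(z_0,z_m)\ge\min_i(z_{i-1},z_i)-\delta\lceil\log m\rceil.\]
\item If $t$ is an integer with $0\le t\le(x,y)$, then $d(x[t],y[t])\le4\delta$.
\end{enumerate}
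\end{Prop}

\begin{proof}
For (i), split the sequence in the middle and apply (\ref{three}) and induction. Applied to $x[t],x,y,y[t]$, it gives $(x[t],y[t])\ge t-2\delta$, which is~(ii).
\end{proof}

We shall work with two visual metrics. The first one has the largest possible exponent, which we need for the leading constant in Theorem~\ref{Labels}. Frink \cite{Frink} proved that, if a symmetric function $\varrho\ge0$ vanishes exactly on the diagonal and satisfies $\varrho(x,z)\le2\max\{\varrho(x,y),\varrho(y,z)\}$, then some metric lies between $\varrho/4$ and~$\varrho$. By (\ref{three}) this has the following consequence.

\begin{Prop}\label{Visual}
There is a metric $\sigma$ on $V$ such that, for all $x\ne y$,
\[\tfrac14\cdot2^{-(x,y)/\delta}\le\sigma(x,y)\le2^{-(x,y)/\delta}.\]
\end{Prop}

The second one is realised by paths of~$G$, which we need for Theorem~\ref{ManyTrees}. It is a discrete version of the conformal deformation of Bonk, Heinonen and Koskela \cite{BHK}. For the rest of this section let $\delta$ be an integer, and let $\eps:=1/(100\delta)$. We give the edge $uv$ the {\em weight}
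\[(1-e^{-\eps})\,e^{-\eps\min\{|u|,|v|\}},\]
and we denote by $d_\eps(x,y)$ the least weight of an $x$--$y$ path. A path that attains this weight is a {\em lightest path}. The {\em length} of a path is still its number of edges.

An edge between the levels $i$ and $i+1$ has weight $e^{-\eps i}-e^{-\eps(i+1)}$. Hence
\begin{equation}\label{lip}
\bigl|e^{-\eps|x|}-e^{-\eps|y|}\bigr|\le d_\eps(x,y),
\end{equation}
and the path in $B$ from $x$ to $x[t]$ has weight at most $e^{-\eps t}$.

\begin{Lem}\label{Detour}
Let $t$ be an integer with $0\le t\le(x,y)$. The walk that follows $B$ from $x$ to $x[t]$, then a geodesic to $y[t]$, and then $B$ to~$y$ has weight at most $3e^{-\eps t}$.
\end{Lem}

\begin{proof}
By Proposition~\ref{Chain}\,(ii), the geodesic has at most $4\delta$ edges, so its vertices have level at least $t-2\delta$. Its weight is therefore at most $4\delta\eps e^{2\eps\delta}e^{-\eps t}\le e^{-\eps t}$. The other two parts have weight at most $e^{-\eps t}$ each.
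\end{proof}

Next we show that lightest paths are not much longer than geodesics. The proof is the usual local-to-global argument of hyperbolic geometry.

\begin{Lem}\label{Quasi}
A lightest $u$--$v$ path has length at most $4d(u,v)+48\delta$.
\end{Lem}

\begin{proof}
Let $\ell$ be the length of the path, let $m:=\lfloor\ell/(8\delta)\rfloor$, and for $0\le i\le m$ let $z_i$ be the vertex reached from $u$ after $8\delta i$ edges. Let $0<i<m$. The subpath from $z_{i-1}$ to $z_{i+1}$ has $16\delta$ edges, and its vertices have level at most $|z_i|+8\delta$. The vertices of a geodesic between $z_{i-1}$ and $z_{i+1}$ have level at least $|z_i|-16\delta$. This geodesic is not lighter than the subpath, so
\[d(z_{i-1},z_{i+1})\ge16\delta e^{-24\eps\delta}\ge12\delta.\]
Put $D_i:=d(u,z_i)$. Then (\ref{four}), applied to $u,z_i,z_{i-1},z_{i+1}$, gives
\[D_i+2\delta\le\max\{D_{i-1},D_{i+1}\}.\]
As $D_1\ge D_0$, it follows inductively that $D_{i+1}\ge D_i+2\delta$ for $0<i<m$. Thus $d(u,v)\ge2\delta(m-1)-8\delta\ge\ell/4-12\delta$.
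\end{proof}

The following proposition is what turns a factor into its logarithm.

\begin{Prop}\label{Short}
There is an absolute constant $K$ such that the following holds. If $L\ge2$, $|v|\le|u|=h$ and $d_\eps(u,v)\le Le^{-\eps h}$, then every lightest $u$--$v$ path has length at most $K\delta\log L$.
\end{Prop}

\begin{proof}
Let $P$ be such a path and let $\ell>0$ be its length. By (\ref{lip}), each vertex $z$ of $P$ satisfies $e^{-\eps|z|}\le(L+1)e^{-\eps h}$, that is,
\[|z|\ge h':=h-100\delta\ln(L+1).\]
Cut $P$ into $m:=\lceil\ell/\delta\rceil$ subpaths of length at most~$\delta$. The two ends of each subpath have Gromov product at least $h'-\delta/2$. So Proposition~\ref{Chain}\,(i) yields
\[d(u,v)\le2h-2(u,v)\le200\delta\ln(L+1)+3\delta+2\delta\log m.\]
With Lemma~\ref{Quasi} we obtain $m\le800\ln(L+1)+61+8\log m$. Hence $m=O(\log L)$.
\end{proof}

\section{Nets and samples}\label{SecNets}

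In this section we provide the sparse vertex sets for our three constructions. The nets of the first lemma are not indexed by a radius. Instead, the $j$th net consists of centres of disjoint visual balls with at least $2^j$ vertices, like the density nets of Chan, Dinitz and Gupta \cite{CDG}.

\begin{Lem}\label{Nets}
Let $J:=\lfloor\log n\rfloor$. There are sets $S_0,\ldots,S_J\subseteq V$ with the following properties:
\begin{enumerate}[(i)]
\item for every $x\in V$ there is a $w\in S_0$ with $(x,w)\ge|x|-\delta$;
\item if $w$ and $w'$ are distinct elements of $S_j$, then $j<J$ and there is a $w''\in S_{j+1}$ with $(w,w'')\ge(w,w')-2\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $0\le j\le J$ let $t_j(x)$ be the largest $t$ such that at least $2^j$ vertices $y$ satisfy $(x,y)\ge t$, and let
\[U_j(x):=\{y\in V\mid(x,y)\ge t_j(x)\}.\]
Note that $x\in U_j(x)$ and $t_0(x)=|x|$. We go through the vertices in order of decreasing $t_j$ and put $x$ into $S_j$ if $U_j(x)$ is disjoint from $U_j(w)$ for all $w$ chosen earlier. Then
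\begin{equation}\label{dense}
\text{for every $x\in V$ there is a $w\in S_j$ with $(x,w)\ge t_j(x)-\delta$.}
\end{equation}
Indeed, if $x\in S_j$, take $w=x$. Otherwise $U_j(x)$ meets $U_j(w)$ for some $w\in S_j$ with $t_j(w)\ge t_j(x)$, and we apply~(\ref{three}). For $j=0$ this proves~(i).

Let $w,w'\in S_j$ be distinct. As $U_j(w)$ and $U_j(w')$ are disjoint, $(w,w')$ is smaller than both $t_j(w)$ and $t_j(w')$. By (\ref{three}), every $y\in U_j(w)\cup U_j(w')$ thus satisfies $(w,y)\ge(w,w')-\delta$. There are at least $2^{j+1}$ such~$y$, so $j<J$ and $t_{j+1}(w)\ge(w,w')-\delta$. Now (ii) follows from~(\ref{dense}).
\end{proof}

The other two lemmas hold for every metric $\rho$ on a set $V$ of $n$ points. The first is due to Thorup and Zwick \cite{TZ}. We include their proof, because we need the landmarks themselves rather than the resulting estimate of~$\rho$.

\begin{Lem}\label{Landmarks}
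Let $2\le k\le\lceil\log n\rceil$. There are sets $L(x)\subseteq V$ of size $O(n^{1/k}\log n)$ such that for all $x,y\in V$ some $w\in L(x)\cap L(y)$ satisfies
\[\max\{\rho(x,w),\rho(y,w)\}\le k\rho(x,y).\]
\end{Lem}

\begin{proof}
Let $A_k:=V$ and $A_0:=\emptyset$. For $j=k,\ldots,2$ we obtain $A_{j-1}$ by keeping each element of $A_j$ independently with probability $q:=n^{-1/k}$. For each $x$, fix an order of $V$ by increasing distance from~$x$, and let $p_j(x)$ be the first element of $A_j$ in it. Let $L_j(x)$ consist of the elements of $A_j$ that precede all elements of~$A_{j-1}$, and let $L(x):=L_1(x)\cup\ldots\cup L_k(x)$. Then $p_j(x)\in L(x)$ whenever $A_j\ne\emptyset$, since $p_j(x)\in L_i(x)$ for the least $i$ with $p_j(x)\in A_i$.

Suppose that $\{u,v\}=\{x,y\}$ and $\rho(u,p_j(u))\le(k-j)\rho(x,y)$. This holds for $j=k$. Then $\rho(v,p_j(u))\le(k-j+1)\rho(x,y)$, so we are done if $p_j(u)\in L(v)$. Otherwise $A_{j-1}\ne\emptyset$ and $\rho(v,p_{j-1}(v))\le\rho(v,p_j(u))$, and we continue with $j-1$ and with $u$ and $v$ interchanged. This stops at $j=1$ at the latest.

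If we reveal $A_{k-1},\ldots,A_1$ one after another, we see that $\sum_{j\ge2}|L_j(x)|$ is stochastically dominated by the number of failures before the $(k-1)$st success in independent trials with success probability~$q$. By Chernoff's bound, this number is $O(n^{1/k}\log n)$ with probability at least $1-n^{-2}$. Moreover $L_1(x)=A_1$, and $|A_1|\le3n^{1/k}$ with probability at least $2/3$. So with positive probability all the sets $L(x)$ are small enough.
\end{proof}

The last lemma uses sampling at geometrically spaced densities, as in the embeddings of Bourgain \cite{Bourgain} and Matou\v sek \cite[Chapter~15]{Matousek}. Let $k\ge2$ be fixed and let $s>0$. We say that $S\subseteq V$ {\em isolates $x$ at scale $s$} if there is a $w\in S$ such that
\[\rho(x,w)\le2ks\qquad\text{and}\qquad\rho(x,w')>\rho(x,w)+s\quad\text{for all }w'\in S\setminus\{w\}.\]

\begin{Lem}\label{Samples}
Let fewer than $n^2$ pairs of a point $x$ and a scale $s$ be given. Then there is a family of at most $2k\lceil8n^{1/k}\ln n\rceil$ non-empty subsets of $V$ such that, for each given pair, one of them isolates $x$ at scale~$s$.
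\end{Lem}

\begin{proof}
Let $b:=n^{1/(2k)}$. For each $j=1,\ldots,2k$ we take $\lceil8n^{1/k}\ln n\rceil$ independent random sets, each containing every point independently with probability $q_j:=b^{-j}/2$.

Fix $x$ and~$s$, and let $N_i$ be the number of points in the closed ball of radius $is$ around~$x$. Since $N_0=1$ and $N_{2k}\le b^{2k}$, there is an $i<2k$ with $N_{i+1}\le bN_i$. Choose $j\in\{1,\ldots,2k\}$ with $b^{j-1}\le N_{i+1}\le b^j$. A set isolates $x$ if it has precisely one point in the ball of radius $(i+1)s$ and this point lies in the ball of radius $is$. For a set of density $q_j$ this has probability
\[N_iq_j(1-q_j)^{N_{i+1}-1}\ge b^{j-2}\cdot\frac{b^{-j}}2\cdot\frac12=\frac1{4n^{1/k}}.\]
So all sets of that density fail with probability at most $n^{-2}$. The union bound over the given pairs completes the proof, and we discard the empty sets.
\end{proof}

\section{Distance labels in hyperbolic graphs}\label{SecLabels}

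We first prove the upper bound and then construct the examples for the lower bounds.

\begin{proof}[Proof of Theorem~\ref{Labels}]
Apply Lemma~\ref{Landmarks} to the metric $\sigma$ of Proposition~\ref{Visual}. The label of $x$ consists of $|x|$ and, for each $w\in L(x)$, of the name of $w$ and the integer $2(x,w)$. These are $O(n^{1/k}\log^2n)$ bits. From the labels of $x$ and $y$ we compute
\[g:=\max_{w\in L(x)\cap L(y)}\min\{(x,w),(y,w)\}\]
and return $d'(x,y):=|x|+|y|-2g+2\delta$.

By (\ref{three}) we have $g\le(x,y)+\delta$, and hence $d'(x,y)\ge d(x,y)$. Now let $w$ be the vertex provided by Lemma~\ref{Landmarks}. If $w\ne x$, then also $x\ne y$, and
\[2^{-(x,w)/\delta}\le4\sigma(x,w)\le4k\sigma(x,y)\le4k\cdot2^{-(x,y)/\delta}.\]
So $(x,w)\ge(x,y)-\delta\log k-2\delta$. This is trivially true for $w=x$, too, and the same bound holds for $(y,w)$. Therefore $d'(x,y)\le d(x,y)+2\delta\log k+6\delta$.
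\end{proof}

As in \cite{GL} and \cite[Section~15.3]{Matousek}, the lower bounds come from counting the subgraphs of a dense graph of large girth. To get the exact constant, we encode each subgraph in a cone of curvature at most~$-1$.

Let $g$ be a large integer and $N\ge2$. By \cite[Lemma~15.3.2]{Matousek} there is a graph $H$ with $N$ vertices, at least $N^{1+1/g}/9$ edges and no cycle of length at most~$g$. Let $H'$ be any spanning subgraph of~$H$; neither needs to be connected. Regard the edges of $H'$ as intervals of length $2\pi/g$, and let $\angle$ be the resulting metric, truncated at~$\pi$. All cycles are longer than $2\pi$, so this space is CAT$(1)$. Put $r:=\ln g$. Let $X(H')$ consist of the pairs $\langle a,t\rangle$ of a point $a$ of $H'$ and a real $t\in[0,r]$, where all pairs with $t=0$ are identified, with the metric given by
\[\cosh d_X(\langle a,t\rangle,\langle a',t'\rangle)=\cosh t\cosh t'-\sinh t\sinh t'\cos\angle(a,a').\]
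For a vertex $v$ of $H$ we call $\hat v:=\langle v,r\rangle$ a {\em terminal}.

\begin{Prop}\label{Cone}
The space $X(H')$ is geodesic and satisfies {\rm(\ref{four})} with $\delta=\ln2$. For every edge $uv$ of $H$ we have $d_X(\hat u,\hat v)\le\pi$ if $uv$ lies in $H'$, and $d_X(\hat u,\hat v)=2r$ otherwise.
\end{Prop}

\begin{proof}
By Berestovskii's theorem \cite[Theorem~II.3.14]{BH}, the cone of curvature $-1$ over a CAT$(1)$ space is CAT$(-1)$. Hence so is its ball $X(H')$. Nica and \v Spakula \cite{NS} showed that CAT$(-1)$ spaces satisfy (\ref{four}) with $\delta=\ln2$.

If $uv$ lies in $H'$, then $\hat u$ and $\hat v$ are joined by a circular arc of length $(2\pi/g)\sinh r\le\pi$. Otherwise every $u$--$v$ path in $H'$ has at least $g$ edges, so $\angle(u,v)=\pi$ and $d_X(\hat u,\hat v)=2r$.
\end{proof}

Note that $X(H')$ is the union of $N$ radial segments of length $r$ and of fewer than $N^2$ sectors of radius $r$ whose circular arcs have length at most~$\pi$. It remains to approximate this space by a graph.

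\begin{proof}[Proof of Theorem~\ref{Lower}]
Let $g:=\lfloor k/7\rfloor$ and $N:=\lfloor n^{1/6}\rfloor$. By the choice of $c$ we may assume that $r$ is large. Take a set $Y$ of $O(N^2r^7)$ points of $X(H')$ that contains the terminals and comes within distance $r^{-3}$ of every point. Let $\Lambda\ge r^3$. We obtain a graph $G(H')$ by joining any two distinct $y,y'\in Y$ with $d_X(y,y')\le1/r$ by a new path of length $\lceil\Lambda d_X(y,y')\rceil$.

Cut the geodesic between two points $y,y'$ of $Y$ into at most $4r^2+1$ pieces of length at most $1/(2r)$, and move the cut points by at most $r^{-3}$ into~$Y$. This shows
\[\Lambda d_X(y,y')\le d_{G(H')}(y,y')\le\Lambda d_X(y,y')+(4r^2+1)(2\Lambda r^{-3}+1),\]
where the last summand is $O(\Lambda/r)$. Every vertex of $G(H')$ is within distance $2\Lambda/r$ of~$Y$. By Proposition~\ref{Cone}, the graph $G(H')$ is therefore $\Lambda(\ln2+c_1/r)$-hyperbolic for an absolute constant~$c_1$. We choose
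\[\Lambda:=\frac{\delta}{\ln2+c_1/r}.\]
Then $r^3\le\delta\le\Lambda\le2\delta$, the graph $G(H')$ is $\delta$-hyperbolic, and its number of vertices is $O(|Y|^2\Lambda)=O(n^{5/6}r^{14})$. This is at most $n$ if $c$ is large, as $r\le\log\log n$.

For an edge $uv$ of $H$, the distance between $\hat u$ and $\hat v$ in $G(H')$ is $O(\delta)$ if $uv$ lies in~$H'$, and otherwise it is at least
\[2\Lambda r\ge\frac{2\delta r}{\ln2}-O(\delta)=2\delta\log k-O(\delta).\]
So, for large $c$, the labels of the $N$ terminals determine~$H'$. If all labels have at most $\ell$ bits, then $2^{(\ell+1)N}\ge2^{|E(H)|}$, and hence
\[\ell+1\ge\frac{N^{1/g}}9\ge\frac{n^{7/(6k)}}{18}\ge\frac{2^{c/6}}{18}\,n^{1/k}.\]
For large $c$ this gives $\ell\ge n^{1/k}$.
\end{proof}

A coarser approximation of the same cones gives a lower bound for subgraphs, already for bounded~$\delta$. It is the analogue of the bound for labels in Theorem~\ref{GL}, and it applies in particular to unions of polylogarithmically many spanning trees.

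\begin{Prop}\label{BoundedDelta}
There are constants $\delta_0,c_0>0$ such that, for every $C$, there are $\delta_0$-hyperbolic graphs with an arbitrarily large number $n$ of vertices in which no spanning subgraph with at most $n\log^Cn$ edges has error at most $c_0\log\log n$.
\end{Prop}

\begin{proof}
Let $N$ be large and $g:=\lfloor\sqrt{\log N}\rfloor$. Let $Y$ consist of the points $\langle v,t\rangle$ with $v\in V(H)$ and $t\in\{0,1,\ldots,\lfloor r\rfloor,r\}$. This set does not depend on~$H'$, it has $n=O(Nr)$ elements, and it comes within distance $3$ of every point of $X(H')$. Join two of its points by an edge if their distance is at most~$7$. The metric $d$ of this graph satisfies $d_X/7\le d\le d_X+1$. As hyperbolicity of geodesic spaces is invariant under quasi-isometries, with control of the constants \cite[Theorem~III.H.1.9]{BH}, the graph is $\delta_0$-hyperbolic for an absolute constant~$\delta_0$.

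By Proposition~\ref{Cone}, any spanning subgraph with error less than $2r/7-1=\Omega(\log\log n)$ determines~$H'$. A graph on $Y$ with at most $n\log^Cn$ edges can be described by $O(n\log^{C+1}n)$ bits. For large $N$ this is less than $|E(H)|\ge N2^{\sqrt{\log N}}/9$. So for some $H'$ no subgraph of that size has so small an error.
\end{proof}

\section{Spanning trees in finite hyperbolic graphs}\label{SecTrees}

In this section we prove Theorems~\ref{OneTree}, \ref{ManyTrees} and~\ref{Spanner}. Rounding up, we may assume that $\delta$ is an integer.

We say that a subtree $T$ of $G$ has error at most $E$ if $d_T\le d+E$ on its vertices. The triangle inequality implies the following.
\begin{itemize}
\item[$(*)$] If a tree is extended so that the new tree joins each new vertex to the old one by a path of length at most $a$, then the error grows by at most $4a$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{OneTree}]
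We go through the nets of Lemma~\ref{Nets} from the coarsest to the finest. In each step we follow the paths $R_w$ from the net points towards the root until they meet the present tree, and then we add the vertices near these paths. Two new paths cannot run side by side for long, so a step adds only $O(\delta)$ to the error.

Let $W_{J+1}:=\{o\}$ and, for $j=J,\ldots,0$, let $W_j$ consist of $W_{j+1}$ and the vertices of all $R_w$ with $w\in S_j$. Let $V_j$ be the set of vertices within distance $4\delta$ of~$W_j$. We shall construct trees $T_{J+1}\subseteq T_J\subseteq\ldots\subseteq T_0$ with $V(T_j)=V_j$. The first one is the restriction of $B$ to $V_{J+1}$. Its error is at most~$8\delta$.

Assume that $T_{j+1}$ has been constructed and has error at most~$E$. For $w\in S_j$ let $p_w$ be the vertex of largest level in $R_w\cap T_{j+1}$, let $P_w$ be the subpath of $R_w$ from $p_w$ to~$w$, and let
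\[h(w):=\max\{(w,z)\mid z\in W_{j+1}\}.\]
Let $T'$ be the union of $T_{j+1}$ and all the paths~$P_w$. It is a tree, since every new vertex is added together with precisely the edge to its parent in~$B$.

\begin{Claim}\label{Foot}
We have $w[t]\in V_{j+1}$ for all integers $t$ with $0\le t\le h(w)$, and $h(w)-\frac12\le|p_w|\le h(w)+4\delta$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{Foot}]
Let $z\in W_{j+1}$ with $(w,z)=h(w)$. Then $z[t]\in W_{j+1}$, so $w[t]\in V_{j+1}$ by Proposition~\ref{Chain}\,(ii). As $2h(w)$ is an integer, the lower bound on $|p_w|$ follows. For the upper bound take $z'\in W_{j+1}$ with $d(p_w,z')\le4\delta$. Then $h(w)\ge(w,z')\ge(p_w,z')\ge|p_w|-4\delta$.
\end{proof}

\begin{Claim}\label{Step}
The tree $T'$ has error at most $E+13\delta$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{Step}]
Let $u,v\in V(T')$. The paths $P_w$ are geodesics, so we may assume that none of them contains both $u$ and~$v$. If $u\in V_{j+1}$, put $u':=u$. Otherwise choose $w\in S_j$ with $u\in P_w$ and put $u':=p_w$. Define $v'$ in the same way. We show that
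\begin{equation}\label{high}
|u'|\ge(u,v)-4\delta-\tfrac12.
\end{equation}
This is clear if $u'=u$, so let $u\in P_w$. If $v\in V_{j+1}$, then $(u,v)\le(w,v)\le h(w)+4\delta$. If not, then $v\in P_{w'}$ for some $w'\in S_j\setminus\{w\}$, and Lemma~\ref{Nets}\,(ii) gives $(u,v)\le(w,w')\le h(w)+2\delta$. In both cases (\ref{high}) follows from Claim~\ref{Foot}.

By symmetry, (\ref{high}) also holds for~$|v'|$. So Proposition~\ref{Chain}\,(i), applied to $u',u,v,v'$, yields $(u',v')\ge(u,v)-6\delta-\frac12$. We conclude
\begin{align*}
d_{T'}(u,v)&\le(|u|-|u'|)+d(u',v')+E+(|v|-|v'|)\\
&=|u|+|v|-2(u',v')+E\\
&\le d(u,v)+12\delta+1+E.\qedhere
\end{align*}
\end{proof}

By Claim~\ref{Foot}, every vertex of $W_j$ outside $T'$ lies on some $R_w$ with $w\in S_j$, at distance at most $4\delta$ from~$p_w$. Hence every vertex of $V_j$ is joined to $T'$ by a path of length at most $8\delta$ inside $G[V_j]$. Let $T_j$ be obtained from $T'$ by a breadth-first search in $G[V_j]$ that starts from all of~$T'$. By $(*)$ and Claim~\ref{Step}, its error is at most $E+45\delta$.

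Finally, let $x\in V$ and $t:=\max\{0,|x|-\delta\}$. Lemma~\ref{Nets}\,(i) and Proposition~\ref{Chain}\,(ii) show that $x[t]\in V_0$. So every vertex is within distance $\delta$ of~$T_0$, and one more breadth-first search extends $T_0$ to a spanning tree with error at most
\[8\delta+45\delta(J+1)+4\delta\le45\delta\log n+57\delta.\qedhere\]
\end{proof}

For Theorem~\ref{ManyTrees} we build one tree from each set of Lemma~\ref{Samples}.

\begin{proof}[Proof of Theorem~\ref{ManyTrees}]
We divide $G$ into the Voronoi cells of a sample with respect to~$d_\eps$ and grow a tree in each cell from the geodesic to its centre. If the sample isolates $x$ at the scale of the pair $x,y$, then a single cell contains all nearly lightest walks from $x$ and $y$ to its centre. Proposition~\ref{Short} will show that some of these walks are short.

Let $S\subseteq V$ be non-empty. Assign every vertex to a $d_\eps$-nearest element of~$S$, and let $X_w$ be the set of vertices assigned to $w\in S$. Let $Q_w$ be the longest subpath of $R_w$ that ends in $w$ and lies in~$X_w$. Extend $Q_w$ to a tree $T_w$ by a breadth-first search in $G[X_w]$ that starts from all of~$Q_w$. The trees $T_w$ are disjoint, so their union extends to a spanning tree $T(S)$ of~$G$.

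Let $x,y$ be distinct vertices, and put
\[h:=\lfloor(x,y)\rfloor,\qquad s:=e^{-\eps h},\qquad E:=\max\{4\delta+1,\;K\delta\log(20k+5)\}.\]
Then $E=O(\delta\log k)$. By Lemma~\ref{Samples} for the metric~$d_\eps$, it suffices to prove that $d_{T(S)}(x,y)\le d(x,y)+6E+1$ whenever $S$ isolates $x$ at scale $10s$.

So let $w\in S$ witness this. Lemma~\ref{Detour} gives $d_\eps(x,y)\le3s$. Hence, for each $u\in\{x,y\}$ and all $w'\in S\setminus\{w\}$,
\begin{equation}\label{gap}
d_\eps(u,w)\le(20k+3)s\qquad\text{and}\qquad d_\eps(u,w')>d_\eps(u,w)+4s.
\end{equation}

\begin{Claim}\label{Inside}
For $u\in\{x,y\}$, every $u$--$w$ walk of weight at most $d_\eps(u,w)+4s$ lies in~$X_w$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{Inside}]
If $z$ lies on such a walk and $w'\in S\setminus\{w\}$, then (\ref{gap}) implies
\[d_\eps(z,w)\le d_\eps(u,w)+4s-d_\eps(u,z)<d_\eps(u,w')-d_\eps(u,z)\le d_\eps(z,w').\qedhere\]
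\end{proof}

\begin{Claim}\label{Reach}
For $u\in\{x,y\}$ we have $(u,w)\ge h-E$, and the distance $a_u$ from $u$ to $Q_w$ in $G[X_w]$ is at most $|u|-(u,w)+E$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{Reach}]
Assume first that $(u,w)\ge h$, and let $t:=\lfloor(u,w)\rfloor\ge h$. The walk from $u$ via $u[t]$ and $w[t]$ to $w$ of Lemma~\ref{Detour} has weight at most $3s$, so it lies in $X_w$ by Claim~\ref{Inside}. In particular $w[t]\in Q_w$, and $a_u\le|u|-t+4\delta\le|u|-(u,w)+E$.

Now assume that $(u,w)<h$. Let $v:=w[\min\{h,|w|\}]$. The paths in $B$ from $u$ to $u[h]$ and from $v$ to $w$ have weight at most $s$ each. So a lightest path $P$ from $u[h]$ to $v$ has weight at most $d_\eps(u,w)+2s\le(20k+5)s$, and by Proposition~\ref{Short} its length is at most~$E$. The three paths together form a $u$--$w$ walk of weight at most $d_\eps(u,w)+4s$, which lies in $X_w$ by Claim~\ref{Inside}. Thus $v\in Q_w$ and
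\[a_u\le|u|-h+E\le|u|-(u,w)+E.\]
Finally, $(u,w)\ge(u[h],v)\ge h-d(u[h],v)\ge h-E$.
\end{proof}

For $u\in\{x,y\}$, the tree $T_w$ contains a path of length $a_u$ from $u$ to some vertex $q_u$ of~$Q_w$. We have $|u|\le a_u+|q_u|$ and $d(u,w)\le a_u+|w|-|q_u|$, that is,
\[|u|-a_u\le|q_u|\le a_u-|u|+2(u,w).\]
By symmetry we may assume that $|q_x|\ge|q_y|$. With Claim~\ref{Reach} we obtain
\begin{align*}
d_{T(S)}(x,y)&\le a_x+a_y+|q_x|-|q_y|\\
&\le\bigl(2a_x-|x|+2(x,w)\bigr)+\bigl(2a_y-|y|\bigr)\\
&\le|x|+|y|-2(y,w)+4E\\
&\le|x|+|y|-2h+6E\\
&\le d(x,y)+6E+1.\qedhere
\end{align*}
\end{proof}

In a tree, labels of $O(\log^2n)$ bits suffice both to compute distances exactly \cite{Peleg} and to let every vertex find the next edge towards a given target \cite{TZrouting}. Let each vertex store these labels for all the trees of Theorem~\ref{ManyTrees}. Then the sender of a message can select the best tree from its own label and that of the target, and name this tree in the header. This gives the following corollary. For comparison, the routes in \cite{CDEHVX} have error $O(\delta\log n)$, with labels of $O(\delta\log^2n)$ bits.

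\begin{Cor}
The $\delta$-hyperbolic graphs on $n$ vertices have a routing scheme with labels of $O(\log^4n)$ bits whose routes have error $O(\delta\log\log n)$.\qed
\end{Cor}

The union of the trees of Theorem~\ref{ManyTrees} already has only $O(n\log^2n)$ edges. To get down to a linear number, we treat single levels and use Awerbuch's ball growing \cite{Awerbuch} in place of sampling.

\begin{proof}[Proof of Theorem~\ref{Spanner}]
Let $\Delta:=4\delta+2\delta\lceil\log k\rceil$. There is a residue class modulo $\Delta$ such that the levels in it contain at most $n/\Delta$ vertices altogether. For each such level $t$, let $H_t$ be the graph on the vertices of level $t$ in which two vertices are adjacent if their distance in $G$ is at most~$4\delta$.

As long as some vertex $z$ of $H_t$ remains, let $Z_i$ be the ball of radius $i$ around $z$ in what remains of~$H_t$. There is an $i<k$ with $|Z_{i+1}|\le n^{1/k}|Z_i|$. We call $Z_{i+1}$ a {\em cluster} with centre $z$ and delete~$Z_i$. The sizes of all clusters, over all chosen levels, add up to at most $n^{1+1/k}/\Delta$. The two ends of an edge of $H_t$ lie in a common cluster, namely the one formed when the first of them is deleted.

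Adjacent vertices of $H_t$ have Gromov product at least $t-2\delta$. By Proposition~\ref{Chain}\,(i), every vertex of a cluster thus has distance at most $\Delta$ in $G$ from the centre. Let $G'$ consist of $B$ and, for each cluster, of a geodesic from each of its vertices to its centre. Then $G'$ has at most $n+n^{1+1/k}$ edges.

Let $x,y\in V$. If $(x,y)<\Delta$, then $d_B(x,y)\le|x|+|y|\le d(x,y)+2\Delta$. Otherwise there is a chosen level $t$ with $(x,y)-\Delta<t\le(x,y)$. By Proposition~\ref{Chain}\,(ii), the vertices $x[t]$ and $y[t]$ are equal or adjacent in~$H_t$. Hence
\[d_{G'}(x,y)\le|x|+|y|-2t+2\Delta\le d(x,y)+4\Delta.\qedhere\]
\end{proof}

We do not know whether $O(\log n)$ spanning trees suffice for the error $O(\delta\log\log n)$, nor whether spanning trees can attain the leading constant of Theorem~\ref{Labels}.

\end{document}
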